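\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{Small data global well-posedness for the mass-critical stochastic
nonlinear Schr\"odinger equation on $\RR$: a proof without truncation}
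\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan and Xu proved that the quintic Schr\"odinger equation on the line with
conservative multiplicative noise is globally well-posed for small $L^2$ data.
We give a short proof, in which the solution is the fixed point of a contraction
on a deterministic time interval. It uses no truncation, no stopping time and no
subcritical approximation. It also gives uniqueness among all solutions in the
Strichartz space, and it requires neither smoothness nor decay of the noise.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The problem and the main statement}

This note gives a new proof of the theorem of Fan and Xu \cite{FX1} that the
equation
\begin{equation}\label{eq:main}
i\partial_t u+\Delta u=|u|^4u+u\circ\dot W,\qquad x\in\RR,\ t\ge0,
\end{equation}
has a global solution whenever the initial mass is small. The noise is real and
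the product is that of Stratonovich.

We work on a filtered probability space $(\Omega,\fF,(\fF_t),\PP)$ satisfying
the usual conditions and carrying independent standard $(\fF_t)$-Brownian
motions $B_k$, $k\in\NN$. Given real measurable functions $\phi_k$ on $\RR$, put
\[
W(t,x)=\sum_k\phi_k(x)B_k(t),\qquad F(x)=\sum_k\phi_k(x)^2 .
\]
The following is in force throughout.

\begin{assumption}\label{as:noise}
The function $F$ belongs to $L^\infty(\RR)$.
\end{assumption}

Let $\sS(t)=e^{it\Delta}$. For a progressively measurable $f$ with paths in
$L^1_tL^2_x$, we say that $u$ \emph{solves the equation with forcing $f$} if
\begin{equation}\label{eq:duhamel}
\begin{split}
u(t)=\sS(t)u_0&-\int_0^t\sS(t-r)\Big(if(r)+\frac12Fu(r)\Big)\dd r\\
&-i\sum_k\int_0^t\sS(t-r)\big(\phi_ku(r)\big)\dd B_k(r).
\end{split}
\end{equation}
This is the It\^o form of Duhamel's formula for
$i\partial_tu+\Delta u=f+u\circ\dot W$. For an interval $I$, let
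\[
\xX(I)=L^\infty(I;L^2(\RR))\cap L^5(I;L^{10}(\RR)),
\]
normed by the sum of the two norms. A \emph{solution} of \eqref{eq:main} on
$[0,T]$ is a progressively measurable process with paths in $\xX(0,T)$ which
satisfies \eqref{eq:duhamel} with $f=|u|^4u$. Here
$\|f\|_{L^1_tL^2_x}=\|u\|_{L^5_tL^{10}_x}^5$ is finite, so the right hand side
of \eqref{eq:duhamel} has continuous paths in $L^2$. We always take this version
of $u$.

\begin{thm}\label{th:main}
There is an absolute constant $\delta_0>0$ with the following property. Let
$u_0$ be $\fF_0$-measurable with $\|u_0\|_{L^\infty_\omega L^2_x}\le\delta_0$.
Then for every $T>0$, equation \eqref{eq:main} has exactly one solution $u$ on
$[0,T]$. Almost surely $\|u(t)\|_{L^2_x}=\|u_0\|_{L^2_x}$ for all $t$, and for
every $\rho\in[1,\infty)$,
\begin{equation}\label{eq:control}
\|u\|_{L^\rho_\omega\xX(0,T)}
\le C_\rho\big(1+T\|F\|_{L^\infty}\big)\|u_0\|_{L^\rho_\omega L^2_x}.
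\end{equation}
\end{thm}

\begin{rmk}
This contains the main theorem of \cite{FX1} and its corollary on global
existence. In that paper $\phi_k=\Phi e_k$, where $(e_k)$ is an orthonormal basis
of $L^2$ and $\Phi$ is a trace-class operator into a weighted Sobolev space
embedded in $L^\infty$. Thus $\sum_k\|\phi_k\|_{L^\infty}^2<\infty$, and
Assumption~\ref{as:noise} holds. A datum independent of the filtration, as in
\cite{FX1}, is covered by adjoining $\sigma(u_0)$ to each $\fF_t$. Uniqueness in
\cite{FX1} refers to the limit of a specified approximation, whereas here it
holds among all solutions.
\end{rmk}

\subsection{Background}

In the absence of noise, the small data result is a consequence of Strichartz
estimates and the contraction principle \cite{CW,Caz}. The defocusing large data
result is a deep theorem of Dodson \cite{Dod}.

The $L^2$ theory with multiplicative noise goes back to de Bouard and Debussche
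\cite{BD}. They treated subcritical powers by switching off the nonlinearity when
a Strichartz norm becomes large. Local solutions at the critical power were
constructed by Barbu, R\"ockner and Zhang \cite{BRZ} through a rescaling
transformation, and by Hornung \cite{Hor} through truncation and the stochastic
Strichartz estimates of Brze\'zniak and Millet \cite{BM}.

Fan and Xu \cite{FX1} start from truncated subcritical solutions. They bound
these uniformly on a random partition of the time interval, reach the critical
power by means of stability and persistence of $H^1$ regularity, and then remove
the truncation. Large defocusing data were treated afterwards by Fan and Xu
\cite{FX2} and by Zhang \cite{Zha}. Those results rest on Dodson's theorem, and we
do not recover them.

The shortest related argument that we know, and the one closest to ours, is due to
Fukuizumi, Killip and Vi\c{s}an \cite{FKV}. It concerns a different mass-critical
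model, $i\,\mathrm du=-\Delta u\dd t+|u|^2u\circ\mathrm d\beta$, but the scheme
should apply to \eqref{eq:main} as well. They solve a truncated equation, show
that the truncation is activated with probability at most $\frac12$, and restart
at that stopping time using conservation of mass. The probability of needing $n$
restarts is then at most $2^{-n}$. Our proof also exploits the fact that
conservation of mass makes the same estimate available at every time. We put this
fact into the definition of the set on which we iterate. The cut-off and its
Lipschitz estimates, the restarts, and the gluing of a random number of pieces
then all become unnecessary. On the other hand, our argument uses the linearity of
the noise term and the one-dimensional estimate in $L^4_tL^\infty_x$.

\subsection{The difficulty in setting up a fixed point}

The stochastic integral is estimated in $L^\rho_\omega$, while the nonlinearity
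takes $L^\rho_\omega$ only to $L^{\rho/5}_\omega$. As explained in \cite{FX1},
this is what prevents a Picard iteration in $L^\rho_\omega\xX$, and it is the
reason for the truncations above.

There is no such loss of integrability in spaces of BMO type. If the
\emph{conditional} expectation of $\int_s^T\|v(t)\|_{L^\infty}^4\dd t$ given
$\fF_s$ is bounded by one constant for every $s$, then all moments of this
integral are bounded too. To propagate a bound of this kind, we need the mass of
each iterate to be small at every time $s$, almost surely. We therefore use an
iteration that conserves mass exactly.

\subsection{Overview of the construction}\label{sec:overview}

Write $\|\cdot\|_p$ for the norm of $L^p(\RR)$, $\EE_s$ for
$\EE(\,\cdot\,|\fF_s)$, and $\yY(I)$ for $L^4(I;L^\infty(\RR))$. Let $\zZ$ be
the Banach space of continuous adapted $L^2$-valued processes on $[0,T]$ with
\[
\|v\|_\zZ=\EE\sup_{t\le T}\|v(t)\|_2<\infty .
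\]
For $v\in\zZ$, let $[v]\in[0,\infty]$ be the least constant such that
\[
\EE_s\int_s^T\|v(t)\|_\infty^4\dd t\le[v]
\quad\text{almost surely, for each }s\in[0,T].
\]
We iterate on the set
\[
\bB=\big\{v\in\zZ:\ [v]\le\tfrac1{10}\big\},
\]
sending $v$ to the solution $u=\Gamma v$ of the linear equation
\begin{equation}\label{eq:linear}
i\partial_tu+\Delta u=|v|^4u+u\circ\dot W,\qquad u(0)=u_0,
\end{equation}
that is, of \eqref{eq:duhamel} with $f=|v|^4u$. Two propositions are needed.

\begin{prop}\label{pr:bound}
There are absolute constants $c_0\in(0,1]$ and $A_4,A_5,\dots>0$ such that the
following holds if $T\|F\|_\infty\le c_0$. For every $v\in\bB$ and every
$\fF_0$-measurable $u_0\in L^\infty_\omega L^2_x$, equation \eqref{eq:linear} has
a unique solution $u\in\zZ$. Almost surely $\|u(t)\|_2=\|u_0\|_2$ for all $t$,
and
\begin{equation}\label{eq:bound}
\EE_s\|u\|_{\yY(s,T)}^n\le A_n\|u_0\|_2^n,\qquad s\in[0,T],\quad n=4,5,\dots
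\end{equation}
\end{prop}

We define $\delta_0=(10A_4)^{-1/4}$. By the case $n=4$ of \eqref{eq:bound},
$\Gamma$ maps $\bB$ into itself when
$\|u_0\|_{L^\infty_\omega L^2_x}\le\delta_0$.

\begin{prop}\label{pr:contraction}
Let $T\|F\|_\infty\le c_0$. Let $u,\tilde u$ be the solutions of
\eqref{eq:linear} corresponding to $v,\tilde v\in\bB$ and to data
$u_0,\tilde u_0$ of norm at most $\delta_0$ in $L^\infty_\omega L^2_x$. Then
\[
\|u-\tilde u\|_\zZ\le\EE\|u_0-\tilde u_0\|_2+\frac7{10}\|v-\tilde v\|_\zZ .
\]
\end{prop}

The solution of \eqref{eq:main} is the fixed point of $\Gamma$.

\begin{rmk}
The devices combined here come from elsewhere. Contracting in a weak norm on a set
defined by a strong one is Kato's method \cite{Kato}. A fixed point in a small BMO
ball was used by Tevzadze \cite{Tev} for quadratic backward stochastic
differential equations. The conserved mass serves as the small factor in the
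nonlinear estimate already in \cite{FX1}. The sources of the individual lemmas are
given where they appear. We have not seen this combination used for stochastic
Schr\"odinger equations.
\end{rmk}

\subsection*{Structure of the article}

Section~\ref{sec:preliminary} states the three textbook results that we quote and
proves an elementary lemma about $[v]$. Propositions~\ref{pr:bound}
and~\ref{pr:contraction} are proved in Sections~\ref{sec:bound}
and~\ref{sec:contraction}. Section~\ref{sec:solution} deduces
Theorem~\ref{th:main} and continuous dependence on the data.

\subsection*{Notations}

We regard $L^2$ as a real Hilbert space with
$\scal{g,h}=\operatorname{Re}\int g\bar h\dd x$. Constants $C$ are absolute,
and constants $C_p$ depend only on $p$. The function
$\|\cdot\|_\infty:L^2\to[0,\infty]$ is lower semicontinuous. Hence
$\|v(t)\|_\infty$ is progressively measurable when $v$ is, and by Fatou's lemma
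\begin{equation}\label{eq:fatou}
\|v\|_{\yY(I)}\le\liminf_n\|v_n\|_{\yY(I)}
\quad\text{if $v_n(t)\to v(t)$ in $L^2$ for almost every $t\in I$.}
\end{equation}

\section{Preliminaries}\label{sec:preliminary}

\subsection{It\^o's formula, Burkholder and Strichartz inequalities}

Let $b$ and $\sigma_k$ be progressively measurable $L^2$-valued processes such
that $\int_0^T(\|b\|_2+\sum_k\|\sigma_k\|_2^2)\dd t<\infty$ almost surely. If
$\mathrm dz=b\dd t+\sum_k\sigma_k\dd B_k$, then It\^o's formula
\cite[Chapter~4]{DPZ} reads
\begin{equation}\label{eq:ito}
\mathrm d\|z\|_2^2=\Big(2\scal{z,b}+\sum_k\|\sigma_k\|_2^2\Big)\dd t
+2\sum_k\scal{z,\sigma_k}\dd B_k .
\end{equation}
The Burkholder--Davis--Gundy inequality in Hilbert space (see \cite{MR}) states
that for $1\le p<\infty$,
\begin{equation}\label{eq:bdg}
\EE\sup_{t\le T}\Big\|\sum_k\int_0^t\sigma_k\dd B_k\Big\|_2^p
\le K_p\,\EE\Big(\int_0^T\sum_k\|\sigma_k\|_2^2\dd t\Big)^{p/2},
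\end{equation}
where $K_p$ depends only on $p$. Our integrands are multiples of
$\sS(-t)(\phi_ku)$, for which unitarity gives
\begin{equation}\label{eq:hs}
\sum_k\|\sS(-t)(\phi_ku)\|_2^2=\scal{u,Fu}\le\|F\|_\infty\|u\|_2^2 .
\end{equation}
The only dispersive input is the homogeneous Strichartz estimate
\cite[Theorem~2.3.3]{Caz}
\begin{equation}\label{eq:strichartz}
\|\sS(\cdot)h\|_{\yY(\RR)}\le C\|h\|_2,\qquad h\in L^2(\RR).
\end{equation}

\subsection{Conditional bounds and moments}

The next lemma is classical. Its first part is a case of Garsia's lemma on
increasing processes \cite{Gar}, and its second part is Khasminskii's lemma
\cite{Kha}; see also \cite{Le}.

\begin{lem}\label{le:bmo}
Let $v,w\in\zZ$ with $[v]<\infty$. For all $s\in[0,T]$ and integers $n\ge1$,
\begin{align}
\EE\int_0^T\|v(t)\|_\infty^4\|w(t)\|_2\dd t&\le[v]\,\|w\|_\zZ,
\label{eq:garsia}\\
\EE_s\Big(\int_s^T\|v(t)\|_\infty^4\dd t\Big)^n&\le n!\,[v]^n .
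\label{eq:khas}
\end{align}
\end{lem}

\begin{proof}
Put $a(t)=\|v(t)\|_\infty^4$. We claim that for every continuous, adapted,
nondecreasing process $H\ge0$ on $[s,T]$,
\begin{equation}\label{eq:increasing}
\EE_s\int_s^Ta(t)H(t)\dd t\le[v]\,\EE_sH(T).
\end{equation}
For a single step $H=\xi\1_{[r,T]}$, with $r\in[s,T]$ and $\xi\ge0$ measurable
with respect to $\fF_r$, the inequality follows by conditioning on $\fF_r$. A
continuous $H$ is the increasing limit of finite sums of such steps, obtained by
freezing it at the left endpoints of dyadic subintervals. Monotone convergence
proves the claim.

Taking $s=0$ and $H(t)=\sup_{r\le t}\|w(r)\|_2$ gives \eqref{eq:garsia}. With
$J(t)=\int_s^ta$ we have $J(T)^n=n\int_s^TaJ^{n-1}$. So
\eqref{eq:increasing} gives $\EE_sJ(T)^n\le n[v]\,\EE_sJ(T)^{n-1}$, and
\eqref{eq:khas} follows by induction.
\end{proof}

\section{Uniform bounds for the linear equation}\label{sec:bound}

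\subsection{Two preliminary bounds}

In both lemmas, $u$ is a continuous adapted $L^2$-valued process which solves
\eqref{eq:duhamel} on $[0,T]$ with a forcing $f$.

The first lemma is the usual mass computation. That it needs no regularisation
was noted in \cite{GWW}, and we carry it out on $\sS(-t)u(t)$, as is done in
\cite{FKV}. Its pathwise use for differences of solutions is familiar from
uniqueness proofs such as \cite{BHW}.

\begin{lem}\label{le:mass}
Suppose that $f=Vu+g$, where $V$ is real-valued and $Vu$, $g$ have paths in
$L^1_tL^2_x$. Then almost surely, for all $t\in[0,T]$,
\[
\big|\,\|u(t)\|_2-\|u_0\|_2\,\big|\le\int_0^t\|g(r)\|_2\dd r .
\]
In particular, the mass is conserved if $g=0$.
\end{lem}

\begin{proof}
Apply \eqref{eq:ito} to $z(t)=\sS(-t)u(t)$, with $b=-\sS(-t)(if+\frac12Fu)$ and
$\sigma_k=-i\sS(-t)(\phi_ku)$. Since $\phi_k$ and $V$ are real,
$\scal{u,i\phi_ku}=\scal{u,iVu}=0$. By \eqref{eq:hs}, the sum
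$\sum_k\|\sigma_k\|_2^2$ cancels the contribution of $\frac12Fu$. What remains is
\[
\mathrm d\|u\|_2^2=-2\scal{u,ig}\dd t .
\]
So for $\eta>0$, the function $(\eta+\|u\|_2^2)^{1/2}$ is absolutely continuous
with derivative at most $\|g\|_2$ in modulus. Integrate and let $\eta\to0$.
\end{proof}

The second lemma is a stochastic Strichartz estimate. The standard proof of such
estimates \cite{BM} uses stochastic integration in $L^r_x$ with $r<\infty$. To
reach $r=\infty$ we decompose the martingale into step functions, as in the
embedding $V^p\subset U^q$ for $p<q$ \cite{KT,HHK}.

\begin{lem}\label{le:strichartz}
Suppose that $T\|F\|_\infty\le1$, that $m=\|u_0\|_2$ is a bounded random
variable, and that $\|u(t)\|_2=m$ for all $t$. Then $u\in\yY(0,T)$ almost surely,
and for $4\le p<\infty$ and $s\in[0,T]$,
\[
\EE_s\|u\|_{\yY(s,T)}^p\le C_p\Big(m^p+\EE_s\|f\|_{L^1(s,T;L^2)}^p\Big).
\]
\end{lem}

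\begin{proof}
Fix $s<T$, write $\yY=\yY(s,T)$, and let
$M(t)=\sum_k\int_s^t\sS(-r)(\phi_ku)\dd B_k(r)$. For $t\ge s$,
\[
u(t)=\sS(t-s)u(s)-\int_s^t\sS(t-r)\Big(if+\frac12Fu\Big)\dd r-i\sS(t)M(t).
\]
By \eqref{eq:strichartz} and Minkowski's inequality, we have the pathwise bound
\[
\|u\|_\yY\le C\big(m+\|f\|_{L^1(s,T;L^2)}\big)+\|\sS M\|_\yY .
\]
Both assertions therefore follow once we show that
\begin{equation}\label{eq:martingale}
\|\1_E\,\sS M\|_{L^p_\omega\yY}\le C_p\|\1_Em\|_{L^p_\omega}
\qquad\text{for every }E\in\fF_s .
\end{equation}

Let $t^n_j=s+j2^{-n}(T-s)$, and let $M_n$ be equal to $M(t^n_j)$ on
$[t^n_j,t^n_{j+1})$ for $0\le j<2^n$. Then $M_0=0$, and $M_n(t)\to M(t)$ in $L^2$
by continuity. On $[t^n_j,t^n_{j+1})$, the difference $M_n-M_{n-1}$ vanishes if
$j$ is even and equals $D^n_j=M(t^n_j)-M(t^n_{j-1})$ if $j$ is odd. Applying
\eqref{eq:strichartz} on each of these intervals gives
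\[
\|\sS(M_n-M_{n-1})\|_\yY^4\le C\sum_{j\text{ odd}}\|D^n_j\|_2^4 .
\]
As $E\in\fF_s$, the factor $\1_E$ can be taken inside the stochastic integral.
Hence \eqref{eq:bdg} and \eqref{eq:hs} give
$\|\1_ED^n_j\|_{L^p_\omega L^2_x}\le C_p2^{-n/2}\|\1_Em\|_{L^p_\omega}$. By the
triangle inequality in $L^{p/4}_\omega$,
\[
\|\1_E\,\sS(M_n-M_{n-1})\|_{L^p_\omega\yY}
\le C_p\big(2^n\cdot2^{-2n}\big)^{1/4}\|\1_Em\|_{L^p_\omega}.
\]
Summing over $n\ge1$ and using \eqref{eq:fatou}, we obtain
\eqref{eq:martingale}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:bound}}

Choose $c_0\in(0,1]$ with $\frac12c_0+K_1\sqrt{c_0}\le\frac25$, and let
$v\in\bB$. With $f=|v|^4u$, equation \eqref{eq:duhamel} takes the form
$u=\sS(\cdot)u_0+Lu$, where $L$ is a linear operator on $\zZ$. We estimate the
potential term by \eqref{eq:garsia}, and the stochastic term by \eqref{eq:bdg}
with $p=1$ and \eqref{eq:hs}. This gives
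\[
\|Lu\|_\zZ\le\Big([v]+\frac12T\|F\|_\infty+K_1\sqrt{T\|F\|_\infty}\Big)\|u\|_\zZ
\le\frac12\|u\|_\zZ .
\]
So there is a unique solution $u\in\zZ$. It conserves mass by
Lemma~\ref{le:mass} with $V=|v|^4$ and $g=0$. Consequently
\[
\|f\|_{L^1(s,T;L^2)}\le\|u_0\|_2\int_s^T\|v(t)\|_\infty^4\dd t .
\]
Since $\|u_0\|_2$ is $\fF_s$-measurable, Lemma~\ref{le:strichartz} and
\eqref{eq:khas} now yield
\[
\EE_s\|u\|_{\yY(s,T)}^n\le C_n\big(1+n!\,10^{-n}\big)\|u_0\|_2^n,
\]
which is \eqref{eq:bound}. \qed

\section{Contraction -- proof of Proposition~\ref{pr:contraction}}
\label{sec:contraction}

The difference $u-\tilde u$ solves \eqref{eq:duhamel} with datum
$u_0-\tilde u_0$ and forcing
\[
|v|^4(u-\tilde u)+g,\qquad g=\big(|v|^4-|\tilde v|^4\big)\tilde u .
\]
By the mean value theorem and the inequality $4x^3y\le3x^4+y^4$,
\[
|g|\le4\max(|v|,|\tilde v|)^3\,|\tilde u|\,|v-\tilde v|
\le\big(3|v|^4+3|\tilde v|^4+|\tilde u|^4\big)|v-\tilde v| .
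\]
Lemma~\ref{le:mass} then shows that almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:difference}
\begin{split}
\|u(t)-\tilde u(t)\|_2\le{}&\|u_0-\tilde u_0\|_2\\
&+\int_0^t\big(3\|v\|_\infty^4+3\|\tilde v\|_\infty^4+\|\tilde u\|_\infty^4\big)
\|v-\tilde v\|_2\dd r .
\end{split}
\end{equation}
Up to this point we have used only the two equations and the fact that the four
processes are adapted, with paths in $C([0,T];L^2)\cap\yY(0,T)$.

Now $v$ and $\tilde v$ lie in $\bB$, and so does $\tilde u$ by
Proposition~\ref{pr:bound} and the choice of $\delta_0$. Take the supremum over
$t$ in \eqref{eq:difference} and then the expectation. By \eqref{eq:garsia}, the
integral contributes at most $\frac{3+3+1}{10}\|v-\tilde v\|_\zZ$. \qed

\section{The nonlinear equation}\label{sec:solution}

\subsection{Proof of Theorem~\ref{th:main}}

Until the last step we assume that $T\|F\|_\infty\le c_0$.

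\medskip\noindent\emph{Existence.}
The set $\bB$ contains $0$. It is closed in $\zZ$: a convergent sequence has a
subsequence converging almost surely in $C([0,T];L^2)$, and then
\eqref{eq:fatou} and the conditional Fatou lemma apply. By
Propositions~\ref{pr:bound} and~\ref{pr:contraction}, $\Gamma$ is a contraction
of $\bB$. Its fixed point $u$ satisfies \eqref{eq:duhamel} with $f=|u|^4u$,
conserves mass, and obeys \eqref{eq:bound}.

\medskip\noindent\emph{Moments.}
Use \eqref{eq:bound} with $s=0$ and an integer $n\ge\max(\rho,4)$. The
conditional Jensen inequality gives
$\EE_0\|u\|_{\yY(0,T)}^\rho\le A_n^{\rho/n}\|u_0\|_2^\rho$, and so
\begin{equation}\label{eq:Ymoment}
\|u\|_{L^\rho_\omega\yY(0,T)}\le C_\rho\|u_0\|_{L^\rho_\omega L^2_x}.
\end{equation}
Since $\|h\|_{10}^5\le\|h\|_2\|h\|_\infty^4$, we also have
\begin{equation}\label{eq:interpolation}
\|u\|_{L^5_tL^{10}_x}\le\|u\|_{L^\infty_tL^2_x}^{1/5}\|u\|_\yY^{4/5}.
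\end{equation}
Thus $\|u\|_\xX\le2\|u_0\|_2+\|u\|_\yY$. It follows that $u$ is a solution of
\eqref{eq:main} and that
$\|u\|_{L^\rho_\omega\xX(0,T)}\le C_\rho\|u_0\|_{L^\rho_\omega L^2_x}$.

\medskip\noindent\emph{Uniqueness.}
Let $\tilde u$ be any solution with datum $u_0$. Its forcing
$|\tilde u|^4\tilde u$ has paths in $L^1_tL^2_x$. So $\tilde u$ conserves mass by
Lemma~\ref{le:mass}, and it has paths in $\yY(0,T)$ by
Lemma~\ref{le:strichartz}. We may therefore use \eqref{eq:difference} with $v=u$
and $\tilde v=\tilde u$:
\[
\|u(t)-\tilde u(t)\|_2
\le\int_0^t\big(3\|u\|_\infty^4+4\|\tilde u\|_\infty^4\big)\|u-\tilde u\|_2\dd r .
\]
The weight is almost surely integrable in time. Gronwall's inequality, applied to
each path, gives $\tilde u=u$.

\medskip\noindent\emph{Arbitrary $T$.}
Divide $[0,T]$ into $N\le1+T\|F\|_\infty/c_0$ equal intervals $[t_j,t_{j+1}]$
with $(t_{j+1}-t_j)\|F\|_\infty\le c_0$. If the solution has been constructed up
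to time $t_j$, then $u(t_j)$ is $\fF_{t_j}$-measurable and
$\|u(t_j)\|_2=\|u_0\|_2$. The preceding steps apply to this datum, with the
filtration $(\fF_{t_j+t})$ and the Brownian motions $B_k(t_j+t)-B_k(t_j)$. By the
group property of $\sS$, they extend the solution uniquely to $t_{j+1}$. Adding
the $N$ moment bounds gives \eqref{eq:control}. \qed

\begin{rmk}
We used that the potential $|v|^4$ is real, but not that it is nonnegative, so the
proof covers the focusing equation too. Also, when $T\|F\|_\infty\le c_0$, the
solution lies in $\bB$, and summing \eqref{eq:khas} gives
$\EE\exp\big(5\|u\|_{\yY(0,T)}^4\big)\le2$.
\end{rmk}

\subsection{Dependence on the initial data}

The contraction estimate also gives a quantitative form of the stability result
of \cite{FX1}.

\begin{prop}
Let $u,\tilde u$ be the solutions in Theorem~\ref{th:main} with data
$u_0,\tilde u_0$, and let $\kappa=\EE\|u_0-\tilde u_0\|_2$. For every $T>0$ and
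$\rho\in[1,\infty)$, there is a constant $K$, depending only on $\rho$ and
$T\|F\|_\infty$, such that
\[
\|u-\tilde u\|_\zZ\le K\kappa,\qquad
\|u-\tilde u\|_{L^\rho_\omega\xX(0,T)}\le K\kappa^{1/(5\rho)} .
\]
\end{prop}

\begin{proof}
If $T\|F\|_\infty\le c_0$, Proposition~\ref{pr:contraction} with $v=u$ and
$\tilde v=\tilde u$ gives $\|u-\tilde u\|_\zZ\le\frac{10}3\kappa$. Iterating over
the $N$ intervals above proves the first bound.

Let $D=\sup_{t\le T}\|u(t)-\tilde u(t)\|_2$. Since $D\le2\delta_0$, we have
$\EE D^\rho\le(2\delta_0)^{\rho-1}\|u-\tilde u\|_\zZ$. By
\eqref{eq:interpolation} applied to $u-\tilde u$ and H\"older's inequality,
\[
\|u-\tilde u\|_{L^\rho_\omega\xX}
\le\|D\|_{L^\rho_\omega}^{1/5}
\Big((2\delta_0)^{4/5}+\|u-\tilde u\|_{L^\rho_\omega\yY}^{4/5}\Big).
\]
The last factor is bounded, by \eqref{eq:Ymoment} on each of the $N$ intervals.
This proves the second bound.
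\end{proof}

\end{document}
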